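# Non-linear fluctuations of extrinsic-curvature cosmology in any bulk dimension and the $S_8$ and $H_0$ tensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the non-linear growing-mode problem for dust in the Nash–Greene embedding model, for every bulk dimension $D\ge5$ and every bending history that is subdominant at early times. When the extrinsic curvature is dynamical, a growing mode exists if and only if the primordial metric is conformally flat and its Ricci tensor has a repeated eigenvalue at every point. The solution is then unique, and we give it explicitly. Without any assumption on the initial singularity, we also derive a second-order constraint that Gaussian density perturbations violate with probability one whenever $w\ne-1$. For analytic bending histories, Gaussian primordial fluctuations of any amplitude therefore force the extrinsic curvature to be a cosmological constant. With such fluctuations, the induced equations cannot move $S_8$ or $H_0$ away from their $\Lambda$CDM values.

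**Keywords:** Nash–Greene embeddings, Codazzi tensors, dark energy

## 1 Introduction

A linear perturbation is useful only insofar as it approximates an exact solution. For alternatives to $\Lambda$CDM that contain more equations than unknowns, this has to be checked. The check matters for models proposed to relieve the tensions in the Hubble constant $H_0$ and the clustering amplitude $S_8$, because these are compared with data through linear theory.

One such model attributes dark energy to the extrinsic curvature of space-time in a larger bulk [2]. Capistrano, Cabral, Marão and Coimbra-Araújo [1] proposed linear perturbation equations for a five-dimensional bulk, with $G_{\rm eff}=G/(1-9\gamma_0a^{2\beta_0})$. They reported a reduced $S_8$ tension and left the case $D\ge6$ open. Later fits found $S_8\approx0.76$ [3] and allowed a time-dependent equation of state [4]. These analyses are all linear and five-dimensional. They prescribe the response of the extrinsic curvature, and Ref. [4] notes that determining it would require solving the coupled system.

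In this paper we treat the field equations exactly and in any dimension. Our main result is a complete classification of their growing modes (Result 2). It is complemented by a second-order obstruction that does not depend on the initial conditions (Result 3).

Several ingredients come from earlier work. The algebraic restriction that a Codazzi tensor places on curvature is due to Derdziński and Shen, and to Mantica and Molinari [5]. In general relativity (GR), dust with no magnetic Weyl curvature is called silent. Van Elst et al. [6] showed that silent models have a linearisation instability and conjectured that the inhomogeneous ones are of Szekeres type [7]. Mars [8] wrote their constraints as a sequence of Codazzi tensors, and Van den Bergh and Wylleman [9] found exceptions to the conjecture for $\Lambda>0$. We also use isotropic singularities [10] and the expansion in the curvature of a seed metric [11]. Particular inhomogeneous dust solutions are known in the Codazzi form of Cotton gravity [12]. Those works concern other field equations, and they do not cover a source with a free function of time and its own anisotropic stress.

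The second section reduces the induced equations for dust, and the third describes the background. The fourth classifies the non-linear fluctuations, and the fifth derives the second-order constraint. The sixth turns to $S_8$ and $H_0$, and the last contains our remarks.

We use the signature $(-+++)$ and $c=1$. Greek indices run from 0 to 3, the indices $i,j,k,l$ are spatial, and $a,b$ label the $D-4$ normals. The normal metric may have any signature. Normal indices are contracted in dot products and in quadratic expressions where they are not displayed. All fields are smooth.

## 2 The induced equations in a $D$-dimensional bulk

### 2.1 The field equations

Let $e^\mu$ be an orthonormal coframe, with connection $\omega^\mu{}_\nu$ and curvature forms $R^{\mu\nu}$. We write the extrinsic curvature as one-forms $k^{a\mu}=k^{a\mu}{}_\nu e^\nu$. The third fundamental form is $\mathcal A^a{}_b$, and its curvature is $\mathcal F^{ab}$. For dust of density $\rho>0$ and velocity $u$, the equations are

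$$G_{\mu\nu}+Q_{\mu\nu}=8\pi G\rho\,u_\mu u_\nu,\tag{1}$$

$$dk^{a\mu}+\omega^\mu{}_\nu\wedge k^{a\nu}+\mathcal A^a{}_b\wedge k^{b\mu}=0,\tag{2}$$

$$\mathcal F^{ab}=k^a{}_\mu\wedge k^{b\mu},\tag{3}$$

where

$$Q_{\mu\nu}=k_\mu{}^\rho\cdot k_{\rho\nu}-h\cdot k_{\mu\nu}-\tfrac12\left(k^{\rho\sigma}\cdot k_{\rho\sigma}-h\cdot h\right)g_{\mu\nu},\qquad h=k^\mu{}_\mu .$$

For $D=5$ the Ricci equation (3) is empty, and (1) and (2) are the induced equations of Refs. [1–4]. The left side of (1) is the Einstein tensor of the tangential bulk curvature

$$\mathcal R^{\mu\nu}=R^{\mu\nu}-k^\mu\wedge k^\nu .$$

We impose nothing else on $\mathcal R$. In particular, requiring it to have constant curvature would exclude dust altogether.

### 2.2 The integrability conditions

Differentiating (2) and using (3) gives $\mathcal R^{\mu\nu}\wedge k^a{}_\nu=0$. The contraction of this identity says that each $k^a$ commutes with the Ricci tensor of $\mathcal R$, which is $8\pi G\rho\,(u\otimes u+g/2)$. Hence $u$ is an eigenvector of every $k^a$. With $e^0$ dual to $u$, we write

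$$k^0=\mu\,e^0,\qquad k^i=f^i=S^i{}_je^j ,$$

where $\mu$ and the symmetric matrix $S$ carry a normal index.

We take the dust to be irrotational. In five dimensions this is automatic wherever $\dot\mu\neq0$, since contracting the time component of (2) with $u$ gives $d\mu=\dot\mu\,e^0$. Thus $g=-dt^2+\sum_i(e^i)^2$ and $u=\partial_t$.

We transport the tangent and normal frames parallel along $u$. Then $\omega^i{}_0=\dot e^i=(\Theta e)^i$, with $\Theta$ the symmetric expansion tensor. The forms $\omega^i{}_j$ give the Levi-Civita connection of the slices, with curvature $\Omega^{ij}$. Let $\mathcal D$ be the covariant exterior derivative on the slices. Equations (2) and (3) become

$$\begin{gathered}\mathcal D\mu=0,\qquad[\Theta,S]=0,\qquad\dot f=\mu\,\dot e,\qquad\mathcal Df=0,\\ \dot{\mathcal A}=0,\qquad\mathcal F^{ab}=f^{ai}\wedge f^{bi}.\end{gathered}\tag{4}$$

Define the tidal tensor $M$ by $m=Me=\ddot e-\mu\cdot f$. Then

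$$\mathcal R^i{}_0=dt\wedge m^i+\mathcal D\dot e^i,\qquad\mathcal R^{ij}=dt\wedge\dot\omega^{ij}+\Omega^{ij}+\dot e^i\wedge\dot e^j-f^i\wedge f^j .$$

The $0i$ part of (1) says that the contraction of $\mathcal D\dot e^i$ vanishes. A three-dimensional curvature tensor is fixed by its Ricci tensor, so the rest of (1) is equivalent to $4\pi G\rho=-\operatorname{tr}M$ together with

$$\Omega^{ij}+\dot e^i\wedge\dot e^j-f^i\wedge f^j+m^i\wedge e^j+e^i\wedge m^j=0 .\tag{5}$$

Set $P=S-\mu I$. Differentiating $\mathcal De=0$ and $\mathcal Df=0$ in time gives

$$\mathcal D\dot e^i=-\dot\omega^i{}_j\wedge e^j,\qquad\dot\omega^i{}_j\wedge(Pe)^j=0 .\tag{6}$$

Suppose that one normal component $P^a$ is invertible at a point. Use its eigenbasis, with eigenvalues $P_j$, and write $\dot\omega^{ij}=\epsilon^{ijk}\mathcal H_{kl}e^l$. For $i=1$, the second equation in (6) reads

$$\mathcal H_{31}P_2=0,\qquad\mathcal H_{21}P_3=0,\qquad\mathcal H_{33}P_2+\mathcal H_{22}P_3=0 .$$

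Together with the cyclic permutations, these equations force $\mathcal H=0$. Hence $\dot\omega=0$ at that point.

We call the extrinsic curvature *dynamical* if $\dot\mu$ does not vanish identically on any time interval. From (4),

$$\dot P+P\Theta=-\dot\mu\,I .$$

Suppose that $\det P^a=0$ on an interval of a flow line where $\dot\mu^a\ne0$. On a subinterval of constant rank there is a smooth unit vector $v$ with $P^av=0$. Contracting the last equation twice with $v$ gives $\dot\mu^a=0$, a contradiction. In the dynamical case some $P^a$ is therefore invertible on a dense set, and $\dot\omega=0$ everywhere by continuity.

### 2.3 A product of Codazzi tensors

For $3\times3$ matrices $X,Y$, define $Z=X\circ Y$ by

$$(Xe)^i\wedge(Ye)^j+(Ye)^i\wedge(Xe)^j=(Ze)^i\wedge e^j+e^i\wedge(Ze)^j .$$

Contraction gives

$$X\circ Y=(\operatorname{tr}X)Y+(\operatorname{tr}Y)X-XY-YX-\tfrac12(\operatorname{tr}X\operatorname{tr}Y-\operatorname{tr}XY)I .\tag{7}$$

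This product is commutative and non-associative, and $I$ is its unit. The map $X\mapsto X\circ Y$ is invertible whenever $Y$ is. We say that $X$ is Codazzi on a slice if $\mathcal D(Xe)=0$.

On an open set where $\dot\omega=0$, the operator $\mathcal D$ is independent of time. Hence $\dot e$, $\ddot e$, $m$ and $\dot m$ are all $\mathcal D$-closed. Differentiate (5) in time, using $\dot f=\mu\dot e$ and $\ddot e=m+\mu\cdot f$. All terms containing the extrinsic curvature cancel, and what remains is

$$\dot m=-2(M\circ\Theta)\,e .$$

**Result 1.** *On the open set where some $P^a$ is invertible, and everywhere if the extrinsic curvature is dynamical, $\dot\omega=0$ and the tensors $\Theta$, $M$ and $M\circ\Theta$ are Codazzi on every slice.*

## 3 Background FLRW metric

For a flat Friedmann–Lemaître–Robertson–Walker (FLRW) metric, $S=\lambda(t)I$. Equations (4) and (5) give

$$\mu=\frac{d(a\lambda)}{da},\qquad8\pi G\rho_{\rm ext}=3\lambda\cdot\lambda,\qquad8\pi G(\rho_{\rm ext}+p_{\rm ext})=2\lambda\cdot(\lambda-\mu).$$

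Thus $w\ne-1$ implies $\lambda\ne\mu$.

The curve $\mu(t)$ is not fixed by (1)–(3). References [1–4] select it through auxiliary Einstein–Gupta equations. We leave it free, since additional equations can only reduce the set of solutions.

In the $\beta$-model of Ref. [1],

$$\lambda=b_0a^{\beta_0-2},\qquad\mu=(\beta_0-1)\lambda,\qquad w=\tfrac13(1-2\beta_0).$$

In the next section we assume $|k|=O(a^{\eta-1})$ at early times, for some $\eta>0$. This holds for $\beta_0>1$, which is the accelerating range $w<-1/3$. It also holds for the histories $w=w_0+w_a(1-a)$ of Ref. [4] when $w_0+w_a<-1/3$. All these histories are dynamical except $w\equiv-1$.

## 4 Non-linear fluctuations

### 4.1 Reduction to the flow lines

Put $s=t^{2/3}$. We call a solution on $(0,t_1)\times\Sigma$ a *growing mode* if, as $t\to0$ and locally uniformly on $\Sigma$,

$$e/s\to\theta\ \text{ in }C^1,\qquad t\Theta\to\tfrac23I,\qquad|k|=O(s^{\eta-1}).\tag{8}$$

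Here $\theta$ is a smooth coframe, and $|k|$ is computed in the parallel frames. The *primordial metric* is $\gamma=\sum_i(\theta^i)^2$. We make no assumption of symmetry or small amplitude.

Since $f\to0$ and $\mathcal F$ is independent of time, (4) gives $\mathcal F=0$. Locally we may therefore set $\mathcal A=0$, and then $\mu=\mu(t)$. In particular, the third fundamental form carries no degree of freedom in a growing mode.

Assume now that the extrinsic curvature is dynamical. By Result 1, $\omega$ is the Levi-Civita connection of $\gamma$ at all times. Let $A=\mathrm{Ric}(\gamma)-\frac14R(\gamma)I$ be the Schouten tensor, so that $\Omega^{ij}=(A\theta)^i\wedge\theta^j+\theta^i\wedge(A\theta)^j$. Writing $e=E\theta$ and $f=F\theta$, we turn (5) into

$$\ddot E\circ E+\tfrac12\dot E\circ\dot E+A=\tfrac12F\circ F+(\mu\cdot F)\circ E,\qquad\dot F=\mu\dot E .\tag{9}$$

This is an ordinary differential system along each flow line, and it is regular while $\det E\ne0$. In addition, $\mathcal De=0$ requires $E(t)$ to be Codazzi with respect to $\gamma$ for every $t$.

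### 4.2 Behaviour near the initial singularity

Set $E=sZ$, $W=s\partial_sZ$ and $V=2s\partial_sW+3W$. Then (9) becomes

$$\begin{gathered}V\circ Z+W\circ W=\tfrac92s\left[-A+\tfrac12F\circ F+s(\mu\cdot F)\circ Z\right],\\F=\int_0^s\mu\,(Z+W)\,ds'.\end{gathered}\tag{10}$$

By (8), $Z\to I$, $W\to0$ and the bracket is bounded. Hence $|V|\le c(|W|^2+s)$ for some constant $c$, and

$$W=\tfrac12s^{-3/2}\int_0^s\sqrt{s'}\,V\,ds',\qquad Z=I+\int_0^sW\,\frac{ds'}{s'} .\tag{11}$$

The quantity $\bar W(s)=\sup_{(0,s]}|W|$ therefore satisfies $\bar W\le c(\bar W^2+s)$ and tends to zero. It follows that $W$ and $V$ are $O(s)$.

Rescale $s=s_0\tau$ with $0<\tau\le1$. Equations (10) and (11) keep their form, with $A$ replaced by $s_0A$ and $\mu$ replaced by $\mu_{s_0}(\tau)=s_0^{3/2}\mu(s_0\tau)$. We use the norms

$$\|V\|=\sup|V|/\tau,\qquad\|\mu\|=\sup\tau^{1-\eta}|\mu| .$$

Both $\|V\|$ and $\|\mu_{s_0}\|$ tend to zero with $s_0$.

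Since $V\circ Z=V+V\circ(Z-I)$, equation (10) has the form $V=\mathcal T(V,s_0A,\mu_{s_0})$. Here $\mathcal T$ is a continuous polynomial map in these norms, and both $\mathcal T$ and $\partial_V\mathcal T$ vanish at the origin. The analytic implicit function theorem gives a unique small solution, which is the limit of the iteration starting from $V=0$. This proves existence and uniqueness for (9) with the required behaviour at $t=0$.

Evaluating at $\tau=1$, we obtain for small $s$ the convergent series

$$Z(s)=\sum_{n\ge0}s^n\,\mathcal Z_n(A;\mu_s),\qquad\mathcal Z_0=\mathcal Z_0(\mu_s)\in\mathbb R\,I ,\tag{12}$$

where $\mathcal Z_n$ is homogeneous of degree $n$ in $A$. The iteration uses only linear operations and the product $\circ$. Hence $\mathcal Z_n$ is a linear combination of $\circ$-products of $n$ factors $A$, with spatially constant coefficients. In particular, $E$ and $F$ are symmetric and are diagonal in any eigenbasis of $A$.

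As $s\to0$, $\mathcal Z_n$ tends to its value $U_n(A)$ for $\mu=0$. By (10), $U_0=I$ and

$$\sum_{j+l=n}j\,(2j+3+l)\,U_j\circ U_l=-\tfrac92A\,\delta_{n1}.$$

Put $B=A\circ A$, $C=A\circ B$ and $U_n=(-\frac9{10})^n\hat U_n$. The recursion gives

$$\begin{gathered}\hat U_1=A,\qquad\hat U_2=-\tfrac37B,\qquad\hat U_3=\tfrac{23}{63}C,\\ \hat U_4=-\tfrac1{44}\left(\tfrac{874}{63}A\circ C+\tfrac{162}{49}B\circ B\right).\end{gathered}\tag{13}$$

For $A\propto I$ these are the coefficients of the usual top-hat solution.

We now impose that $Z(s)$ is Codazzi. For each $l\le3$ there is only one product of $l$ factors $A$, so $\mathcal Z_l$ is a spatially constant multiple of $U_l$. Let $n\le4$, and suppose that $U_0,\dots,U_{n-1}$ are Codazzi. Then

$$s^{-n}\Big(Z-\sum_{l<n}s^l\mathcal Z_l\Big)$$

is Codazzi. By analyticity in $A$, it converges to $U_n$ locally in $C^1$. Induction now shows that $A$, $B$, $C$ and $\hat U_4$ are all Codazzi, whatever $\mu(t)$ is.

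### 4.3 The constraint on the primordial metric

The Codazzi condition on $A$ says that $\gamma$ is locally conformally flat. We show that the other three conditions exclude distinct eigenvalues.

Suppose that $A$ has distinct eigenvalues $\alpha_i$ on an open set, with orthonormal eigenvectors $n_i$. Put $\Gamma_{ij}=\gamma(\nabla_{n_i}n_j,n_i)$, and define $\nu_1=\gamma(\nabla_{n_1}n_2,n_3)$ and its cyclic permutations. A diagonal tensor with eigenvalues $X_i$ is Codazzi if and only if

$$n_j(X_i)=(X_j-X_i)\,\Gamma_{ij}\qquad(i\ne j),\tag{14}$$

$$(X_2-X_3)\nu_1=(X_3-X_1)\nu_2=(X_1-X_2)\nu_3 .\tag{15}$$

Write $\partial$ for the derivative along $n_2$, and set

$$p_X=X_2-X_1,\qquad q_X=X_2-X_3,\qquad\xi_X=q_X-p_X .$$

By (14), the linear expression

$$\Delta(X)=\partial\xi_X-p_X\Gamma_{12}+q_X\Gamma_{32}$$

vanishes on Codazzi tensors. From (7),

$$\begin{aligned}p_{X\circ Y}&=X_3p_Y+Y_3p_X,&q_{X\circ Y}&=X_1q_Y+Y_1q_X,\\ \xi_{X\circ Y}&=X_2\xi_Y+Y_2\xi_X,&(X\circ Y)_2&=X_2Y_2-\tfrac12(p_Xq_Y+q_Xp_Y).\end{aligned}$$

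If $X$ and $Y$ are Codazzi, it follows that

$$\Delta(X\circ Y)=\xi_X\,\partial Y_2+\xi_Y\,\partial X_2+\Gamma\,(p_Xq_Y+q_Xp_Y),\tag{16}$$

where $\Gamma=\Gamma_{12}-\Gamma_{32}$.

Let $p,q,\xi$ without subscripts refer to $A$; none of them vanishes. Put $\sigma=\alpha_1+\alpha_3$ and $(x,y,z)=\partial(\alpha_1,\alpha_2,\alpha_3)$. By (14), $\Gamma pq=qx-pz$. We also have

$$p_B=2\alpha_3p,\qquad q_B=2\alpha_1q,\qquad\xi_B=2\alpha_2\xi,\qquad B_2=\alpha_2^2-pq .$$

*Second order.* Equation (16) gives

$$0=\Delta(B)=2(\xi y+qx-pz).\tag{17}$$

*Third order.* Since $\partial B_2=\sigma y+qx+pz$, equations (16) and (17) give

$$0=\Delta(C)=\xi\,(2\alpha_2y+\partial B_2)+2\sigma(qx-pz)=2pq\,(z-x).$$

Thus $z=x$. Then (17) gives $y=-x$, and $\Gamma pq=\xi x$.

*Fourth order.* We now have

$$\begin{gathered}\partial B_2=2x(\alpha_2-\sigma),\qquad C_2=\alpha_2B_2-pq\,\sigma,\\ \partial C_2=x\,(\alpha_2^2+2\alpha_2\sigma-2\sigma^2-pq),\\ \xi_C=\xi\,(3\alpha_2^2-pq),\qquad p\,q_C+q\,p_C=2pq\,(\sigma^2-\alpha_1\alpha_3).\end{gathered}$$

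Inserting these in (16), and using $pq=\alpha_2^2-\alpha_2\sigma+\alpha_1\alpha_3$, we find

$$\Delta(B\circ B)=8\,\xi pq\,x,\qquad\Delta(A\circ C)=-2\,\xi pq\,x .$$

By (13),

$$0=\Delta(\hat U_4)=\tfrac{13}{441}\,\xi pq\,x .$$

Hence $x=z=0$, and so $\Gamma_{12}=\Gamma_{32}=0$. Permuting the indices shows that every $\Gamma_{ij}$ vanishes.

Finally, let $\nu$ be the common value in (15) for $X=A$. Since $B_2-B_3=2\alpha_1(\alpha_2-\alpha_3)$, and cyclically, equation (15) for $X=B$ gives $\alpha_1\nu=\alpha_2\nu=\alpha_3\nu$. Thus $\nu=0$, and all the $\nu_i$ vanish. The eigenframe is then parallel, so $\gamma$ is flat and $A=0$. This contradicts the distinctness of the $\alpha_i$. Therefore $A$ has a repeated eigenvalue at every point.

### 4.4 The exact solutions

Conversely, let $A$ be Codazzi with a repeated eigenvalue everywhere. At each point we can write

$$A=\tfrac12\kappa\,I+L\,\Pi,\qquad\Pi=n\otimes n,$$

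where $n$ is a unit covector.

Let $(\ell,\varphi)(t,\kappa)$ be the values of $(E,F)$ given by Section 4.2 for $A=\frac12\kappa I$. Thus $\ell/t^{2/3}\to1$ and $\varphi\to0$ as $t\to0$. Integrating (9) once gives

$$\dot\ell^2=\frac4{9\ell}+\varphi\cdot\varphi-\kappa,\qquad\ddot\ell=-\frac2{9\ell^2}+\mu\cdot\varphi,\qquad\dot\varphi=\mu\dot\ell .\tag{18}$$

By (7), $\Pi\circ\Pi=0$. Differentiating the scalar form of (9) with respect to $\kappa$ therefore shows that the solution for the full tensor $A$ is

$$E=\ell\,I+2L\,\ell_\kappa\,\Pi,\qquad F=\varphi\,I+2L\,\varphi_\kappa\,\Pi .\tag{19}$$

These fields are smooth even where $L=0$, because the solution of (9) depends smoothly on $A$.

It remains to check the Codazzi condition. Where $L\ne0$, equation (14) for $A$ shows that $\kappa$ is constant in the directions orthogonal to $n$. That is, $d\kappa\wedge n=0$. For any function $\phi(\kappa)$, we then have

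$$\mathcal D\big[(\phi I+2L\phi'\Pi)\theta\big]=2\phi'\,\mathcal D(A\theta)+2L\phi''\,d\kappa\wedge\Pi\theta=0 .$$

In the interior of the set $L=0$, the Codazzi condition on $A$ makes $\kappa$ locally constant, and the same conclusion holds. These two open sets have dense union. Hence $E$ and $F$ are Codazzi everywhere.

It follows that $\omega$ is the Levi-Civita connection of every slice and that $\mathcal D\dot e=0$. The matrices $E$, $\dot E$ and $F^a$ are simultaneously diagonal, so all of (4) holds with $\mathcal A=0$. Equation (5) holds by construction, and (8) follows from Section 4.2. Computing $-\operatorname{tr}M$ from (18) and (19) gives the density. We have proved the following.

**Result 2.** *Let $D\ge5$, and let $\mu(t)=O(s^{\eta-1})$ be constant on no time interval. A growing mode of (1)–(3) with this $\mu$ and primordial metric $\gamma$ exists locally if and only if $\gamma$ is locally conformally flat and its Ricci tensor has a repeated eigenvalue at every point. The solution is unique and has flat normal connection. Its extrinsic curvature is given by $\mu$ and (19), and*

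$$g=-dt^2+(\ell+2L\ell_\kappa)^2\,n\otimes n+\ell^2\,(\gamma-n\otimes n),$$

$$\rho=\frac1{6\pi G\,\ell^2\,(\ell+2L\ell_\kappa)},$$

*for as long as $\ell$ and $\ell+2L\ell_\kappa$ remain positive.*

For $\gamma=e^{2\zeta}\delta_{ij}dx^idx^j$, the trace-free part of $A$ is proportional to that of $\partial_i\partial_je^{-\zeta}$. The criterion is therefore

$$\partial_i\zeta\,\partial_j\zeta-\partial_i\partial_j\zeta\quad\text{has a repeated eigenvalue at every point.}\tag{20}$$

Every plane or spherical profile satisfies (20). So does every positive, non-degenerate envelope $e^{-\zeta}$ of a one-parameter family of functions $c_0+\mathbf c_1\cdot\mathbf x+c_2|\mathbf x|^2$, because its Hessian differs from $2c_2I$ by a matrix of rank at most one. These envelopes give configurations of Szekeres form, built on non-concentric spheres.

## 5 Scalar perturbations at second order

Result 2 follows the dust back to $t=0$. We now drop (8) and work near an arbitrary time $t_0$, so that the earlier history plays no role.

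Consider a smooth family of irrotational dust solutions on a periodic cubic box, labelled by $\varepsilon$. Suppose that $\varepsilon=0$ is a flat FLRW solution with $\lambda(t_0)\ne\mu(t_0)$. Some $P^a$ is then invertible near $t_0$ for small $\varepsilon$, so Result 1 applies. Let $\delta=\partial_\varepsilon\ln\rho|_{\varepsilon=0}$ be the comoving density contrast. We assume that the first-order tidal and shear fields have no homogeneous anisotropic part.

Let $\bar M I$ and $HI$ be the background values of $M$ and $\Theta$. The tensors $(M-\bar MI)/\varepsilon$ and $(\Theta-HI)/\varepsilon$ are Codazzi. So is their product, because $I$ is the unit of $\circ$ and $M\circ\Theta$ is Codazzi. Their limits $X$ and $Y$ as $\varepsilon\to0$ are therefore Codazzi on the flat slice, and so is $X\circ Y$.

On a flat slice, the Fourier coefficient of a symmetric Codazzi tensor at $\mathbf k\ne0$ is proportional to $\mathbf k\otimes\mathbf k$. The traces are fixed by $\operatorname{tr}M=-4\pi G\rho$ and $\operatorname{tr}\Theta=-\dot\rho/\rho$. Hence

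$$X_{\mathbf p}=-4\pi G\bar\rho\,\delta_{\mathbf p}\,\hat{\mathbf p}\otimes\hat{\mathbf p},\qquad Y_{\mathbf q}=-\dot\delta_{\mathbf q}\,\hat{\mathbf q}\otimes\hat{\mathbf q}.$$

Let $\mathbf v\ne0$ be a complex vector with $\mathbf v\cdot\mathbf v=\mathbf v\cdot\mathbf k=0$. For $\mathbf p+\mathbf q=\mathbf k$, equation (7) gives

$$\big[(\mathbf p\otimes\mathbf p)\circ(\mathbf q\otimes\mathbf q)\big](\mathbf v,\mathbf v)=|\mathbf k|^2(\mathbf v\cdot\mathbf p)^2 .$$

The coefficient $(X\circ Y)_{\mathbf k}(\mathbf v,\mathbf v)$ must vanish, and the isotropic zero modes do not contribute to it. Therefore, at $t_0$,

$$\sum_{\substack{\mathbf p+\mathbf q=\mathbf k\\ \mathbf p,\mathbf q\ne0}}\frac{(\mathbf v\cdot\mathbf p)^2}{|\mathbf p|^2|\mathbf q|^2}\,\delta_{\mathbf p}\,\dot\delta_{\mathbf q}=0\qquad\text{for every }\mathbf k\ne0 .\tag{21}$$

In GR, quadratic sources of this kind generate second-order tensor modes [13]. Here they must cancel.

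Now let $\delta_{\mathbf p}=T(|\mathbf p|,t)\,\zeta_{\mathbf p}$ be a smooth Gaussian field with a real transfer function $T$. The $\zeta_{\mathbf p}$ are non-degenerate complex Gaussian variables, independent apart from $\zeta_{-\mathbf p}=\zeta^*_{\mathbf p}$. Suppose that $T\dot T\ne0$ at $t_0$ for some non-zero lattice wavenumber.

Choose non-parallel lattice vectors $\mathbf p,\mathbf q$ of that length, and put $\mathbf k=\mathbf p+\mathbf q$. Condition on all modes other than $\pm\mathbf p$ and $\pm\mathbf q$. The sum in (21) becomes a polynomial in four real Gaussian variables, with quadratic part

$$2\,T\dot T\,(\mathbf v\cdot\mathbf p)^2\,|\mathbf p|^{-4}\,\zeta_{\mathbf p}\zeta_{\mathbf q}.$$

This part is non-zero, since $\mathbf p$ is not parallel to $\mathbf k$. A non-zero polynomial in these variables vanishes with probability zero.

**Result 3.** *Let $D\ge5$ and $\lambda(t_0)\ne\mu(t_0)$, which holds whenever $w(t_0)\ne-1$. Every scalar perturbation that is tangent to a family of exact solutions as above satisfies (21). A Gaussian density field with $T\dot T\neq0$ at some wavenumber almost surely violates (21), and so is tangent to no such family.*

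The constraint (21) contains no parameter of the model, so it does not weaken as $w\to-1$. Even two crossed waves, $\delta=T(t)(\cos x^1+\cos x^2)$ with $T\dot T\ne0$, violate it.

## 6 Matter density evolution and the $S_8$ and $H_0$ tensions

We first describe collapse in the solutions that do exist. For a top-hat region, put $\chi=\ell(t,\kappa)/a(t)$ with $a=\ell(t,0)$, so that $1+\delta=\chi^{-3}$. From (18), the time derivative of $\varphi-\chi a\lambda$ is $a(\mu-\lambda)\dot\chi$. Hence, exactly,

$$\frac d{dt}\left(a^2\dot\chi\right)=-\frac2{9a}\left(\chi^{-2}-\chi\right)+a\mu\cdot\int_0^ta\,(\mu-\lambda)\,\dot\chi\,dt' .\tag{22}$$

Without the integral, this is the collapse equation for smooth dark energy with the same expansion history. The extrinsic curvature thus acts through a memory term. This term vanishes for $\beta_0=2$, whereas the $G_{\rm eff}$ of Ref. [1] still differs from $G$ there when $\gamma_0\ne0$.

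In the $\beta$-model the kernel has the sign of $(\beta_0-1)(\beta_0-2)$. For an overdensity, $\kappa>0$, Section 4.2 gives $\dot\chi<0$ at early times. If $\beta_0>2$, both terms on the right of (22) are negative as long as $\dot\chi$ has been negative, so $\dot\chi$ never changes sign. In the phantom range preferred in Ref. [1], the extra force is therefore attractive throughout the collapse.

The parameter $S_8$, however, refers to a random field. Let the primordial curvature perturbation $\zeta$ be a smooth stationary Gaussian field on $\mathbb R^3$ with a non-zero spectral density $\mathcal P$. At a given point, any non-trivial combination $c_i\partial_i\zeta+c_{ij}\partial_i\partial_j\zeta$, with $c_{ij}$ symmetric, has variance

$$\int\left|\,\mathrm i\,c_ik_i-c_{ij}k_ik_j\right|^2\mathcal P(\mathbf k)\,d^3k>0 .$$

The first and second derivatives of $\zeta$ therefore have a joint probability density. The discriminant of the matrix in (20) is a non-zero polynomial in these derivatives, so (20) fails almost surely. By Result 2, the extrinsic curvature cannot be dynamical.

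If $\mu(t)$ is analytic for $t>0$, it must then be constant. Equations (4) and (8) give $f=\mu e$, so that $k_{\mu\nu}=\mu\,g_{\mu\nu}$ and $Q_{\mu\nu}=3(\mu\cdot\mu)\,g_{\mu\nu}$.

**Result 4.** *For a Gaussian primordial curvature perturbation of any non-zero amplitude, and in any bulk dimension, almost surely every growing mode with analytic $\mu(t)$ is a solution of GR with $\Lambda=3\,\mu\cdot\mu$. Its expansion and clustering, and hence its $H_0$ and $S_8$, are those of $\Lambda$CDM.*

## 7 Remarks and prospects

We have extended the perturbation theory of Ref. [1] from linear order to the exact equations, and from five dimensions to all $D\ge5$. The growing modes with dynamical extrinsic curvature are precisely those of Result 2. The additional normals and the third fundamental form do not enlarge the class of admissible primordial metrics.

That class excludes Gaussian fluctuations, and Result 3 shows that the obstruction is already present on a single time slice. The fits of Refs. [1,3,4] remain tests of phenomenological parametrisations, but their departures from $\Lambda$CDM cannot be attributed to solutions of (1)–(3) with Gaussian dust perturbations.

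Our results assume irrotational dust, the matter model used for the growth equation in Ref. [1]. We have not treated radiation, and we have made no fit to data. The argument also depends on the homogeneous Codazzi and Ricci equations. A bulk with non-zero mixed or normal curvature components would add sources to them and could evade the obstruction. Such a model would need field equations for those components before it could predict $S_8$.
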